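# Closed points of the real spectrum compactification are detected by words of length linear in the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burger, Iozzi, Parreau and Pozzetti proved that a boundary point of the real spectrum compactification of a character variety in $\mathbf G<\mathrm{SL}_n$ is closed if and only if some word of length at most $2^n-1$ has positive translation length. We replace $2^n-1$ by a bound depending only on the real rank $r$: it is at most $2r$ for classical groups and at most $\max(2r,248)$ in general. For classical groups these short words compute the minimal joint displacement exactly, and our length bound in this formula is optimal for every such group.

## 1. Introduction

### 1.1. Known results

Let $\mathbb K$ be the field of real algebraic numbers. Let $\mathbf G<\mathrm{SL}_n$ be a connected semisimple $\mathbb K$-group, stable under transposition, such that $G=\mathbf G(\mathbb R)$ has real rank $r\ge1$. Let $X$ be its symmetric space. Let $\Gamma$ be a group with a finite generating set $F=F^{-1}$ and word length $|\cdot|$.

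A boundary point of the real spectrum compactification of the character variety $\Xi(\Gamma,G)$ is represented by a pair $(\rho,\mathbb F)$. Here $\rho:\Gamma\to\mathbf G(\mathbb F)$ is reductive, and $\mathbb F$ is real closed, non-Archimedean and minimal for $\rho$ [BIPP, Theorem 1.1]. The group $\mathbf G(\mathbb F)$ acts on a metric space $\mathcal B=\mathcal B_{\mathbf G(\mathbb F)}$, the metric shadow of the $\mathbb F$-extension of $X$.

**Theorem** ([BIPP, Theorem 1.2]). *The following are equivalent: $(\rho,\mathbb F)$ is a closed point; $\Gamma$ has no global fixed point in $\mathcal B$; some $\rho(\eta)$ with $|\eta|\le 2^n-1$ has positive translation length.*

Better bounds in terms of $n$ come from work on Bochi's inequality [Bo] for the joint spectral radius. Breuillard and Gelander [BG] obtain length $n^2$. Breuillard's ultrametric formula [Br, Theorem 7], which uses Shitov's theorem [Sh], gives $2n\log_2n+4n-4$. Inserting a theorem of Ufnarovskii [U] (Lemma 1 below) into the argument of [BG] gives $n$. We therefore regard $n$ as the bound to beat.

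For the Riemannian metric on $X$, Breuillard and Fujiwara [BF] bound the minimal joint displacement using words of length at most $n^2$, with multiplicative and additive constants depending on $n$. In rank one, length $2$ suffices ([Se], [MS] for trees, [BF] for hyperbolic spaces). The higher rank fixed point theorems of Parreau [Pa] and Schillewaert [Sc] assume that every element of the group is elliptic.

### 1.2. New results

Call the noncompact simple ideals $\mathfrak s$ of $\mathrm{Lie}(G)$ the *factors* of $\mathbf G$. To each factor we attach a module $V$ over $D\in\{\mathbb R,\mathbb C,\mathbb H\}$ and an integer $N(\mathfrak s)$. Here $\operatorname{rk}$ denotes real rank.

| Type | $\mathfrak s$ | $V$ | $N(\mathfrak s)$ |
|---|---|---|---|
| I | $\mathfrak{sl}_m(D)$ | $D^m$ | $m=\operatorname{rk}\mathfrak s+1$ |
| II | any other classical algebra | the defining module | $2\operatorname{rk}\mathfrak s$ |
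| III | $G_2,F_4,E_6,E_7,E_8$, real or complex | the smallest complex module | $\dim V=7,26,27,56,248$ |

If there is a choice of $V$, fix one. In type II, $V$ carries an invariant form of Witt index $\operatorname{rk}\mathfrak s$. Put $N=\max_{\mathfrak s}N(\mathfrak s)$. From the table and the minimal dimensions of representations,
$$N\le \max(2r,248)\qquad\text{and}\qquad N\le n.$$
Call $\mathbf G$ *classical* if it has no factor of type III; then $N\le 2r$. Put $\kappa=1$ if $\mathbf G$ is classical and $\kappa=16$ otherwise.

For $v$ in a Cartan subspace $\mathfrak a$, let $\|v\|$ be the largest absolute value of an eigenvalue of $v$ on the modules $V$. This Weyl-invariant norm defines invariant distances $d$ on $X$ and on $\mathcal B$ [BIPP, §5]. They are bi-Lipschitz to the CAT(0) distances, so the choice does not affect positivity of translation lengths. For an isometry $g$ and a set $S$ of isometries, put
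$$\ell(g)=\lim_{k\to\infty}\frac{d(x,g^kx)}k,\qquad L(S)=\inf_x\sup_{s\in S}d(x,sx),\qquad \lambda_k(S)=\max_{1\le j\le k}\ \sup_{w\in S^j}\frac{\ell(w)}j .$$
The triangle inequality gives $\lambda_k(S)\le L(S)$.

**Theorem A.** *Let $(\rho,\mathbb F)$ represent a boundary point.*

1. *The point is closed if and only if $\ell(\rho(\eta))>0$ for some $\eta$ with $|\eta|\le N$.*
2. *Some $x\in\mathcal B$ satisfies $d(x,\rho(\gamma)x)\le\kappa\lambda_N(\rho(F))$ for all $\gamma\in F$. In particular, if $\mathbf G$ is classical,*
$$\min_{x\in\mathcal B}\ \max_{\gamma\in F}\ d(x,\rho(\gamma)x)=\max_{1\le|\eta|\le N}\frac{\ell(\rho(\eta))}{|\eta|}.\tag{1}$$
3. *For every classical $\mathbf G$, formula (1) becomes false in general if $N$ is replaced by $N-1$. For every $\mathbf G$, part 1 becomes false in general if $N$ is replaced by $\max_{\mathfrak s}\operatorname{rk}\mathfrak s$.*

For example, for $\mathrm{SO}(p,q)$, $\mathrm{SU}(p,q)$ and $\mathrm{Sp}(p,q)$, length $2p$ suffices for every $q\ge p$. For $\mathrm{SO}(2,q)$ we need length $4$, whereas [BIPP] needs $2^{q+2}-1$ and the dimension bound is $q+2$.

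We deduce Theorem A from an inequality over $\mathbb R$ in which the additive constant is also independent of the dimension.

**Theorem B.** *There is a constant $C_r$, depending only on the real rank, such that every nonempty bounded set $S=S^{-1}\subset G$ acting on $X$ satisfies*
$$\lambda_N(S)\le L(S)\le\kappa\lambda_N(S)+C_r.$$

The main new ingredient is algebraic. Let $D$ be a division ring of characteristic $\ne2$ with an involution, possibly trivial. A *formed space* is a right $D$-vector space, of any dimension, with a nondegenerate hermitian or skew-hermitian form $\langle\,,\rangle$. Its *index* is the largest dimension of a totally isotropic subspace. We write $t^*$ for the adjoint of $t$.

**Theorem C.** *Let $V$ be a formed space of index at most $r$. Let $T$ be a set of adjointable operators, closed under adjoints, with $t^*t=0$ for all $t\in T$. If every product of at most $2r$ elements of $T$ is nilpotent, then every product of $2r+1$ elements of $T$ is zero.*

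The operators in Theorem C have rank at most $r$, but low rank alone gives no such bound. Let $\xi_i,\eta_i$ ($i\in\mathbb Z/m$, $m\geq 2$) be a basis of $\mathbb R^{2m}$ with
$$\langle\xi_i,\xi_j\rangle=\langle\eta_i,\eta_j\rangle=1-\delta_{ij},\qquad\langle\xi_i,\eta_j\rangle=\delta_{ij}/2.$$
This symmetric form has index $2$. The rank one operators $t_i=\xi_{i+1}\langle\eta_i,\cdot\rangle$ satisfy $t_i^*t_i=0$, yet their shortest non-nilpotent product has length $m$. So closure under adjoints is essential.

## 2. Two lemmas

Call a set of operators *nilpotent* if all sufficiently long products of its elements vanish. The first lemma is Ufnarovskii's solution [U] of Shestakov's conjecture; see also [BBL]. We include the lexicographic proof because we need it over division rings.

**Lemma 1.** *Let $T$ be a set of operators on a $D$-space $V$ of dimension $m$. If every product of at most $m$ elements of $T$ is nilpotent, then every product of $m$ elements is zero.*

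*Proof.* We may assume that $T$ is finite and totally ordered. For $v\in V$, let $\Omega(v)\subset T^{\mathbb N}$ be the closed set of sequences $(t_1,t_2,\dots)$ with $t_k\cdots t_1v\neq0$ for all $k$. If $\Omega(v)$ is nonempty, let $\mu(v)$ be its lexicographically largest element.

If $v$ is a linear combination of vectors $u_i$, then $\Omega(v)\subset\bigcup\Omega(u_i)$. Hence vectors with distinct values of $\mu$ are linearly independent.

Suppose $T$ is not nilpotent. By König's lemma, some basis vector $v_0$ has $\Omega(v_0)\ne\emptyset$. Write $\mu(v_0)=(t_1,t_2,\dots)$ and $v_k=t_k\cdots t_1v_0$. Then $\mu(v_k)=(t_{k+1},t_{k+2},\dots)$. There are $0\le i<j\le m$ with $\mu(v_i)=\mu(v_j)$. This sequence has period $j-i$, so $t_j\cdots t_{i+1}$ is not nilpotent, a contradiction.

Thus $T$ is nilpotent. The spans of $V,TV,T^2V,\dots$ therefore decrease strictly until they reach $0$. ∎

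Let $V$ be a formed space of index at most $r$. A *grading* is a decomposition $V=\bigoplus_{a\in\mathbb R}V_a$, with finitely many nonzero terms, such that $V_a\perp V_b$ whenever $a+b\ne0$. Its *weights* are the $a$ with $V_a\neq0$; they form a symmetric set. The projections satisfy $\pi_a^*=\pi_{-a}$, and $V_{\le a}^\perp=V_{<-a}$. Since $V_{<0}$ and $V_{>0}$ are totally isotropic,
$$\sum_{a\ne0}\dim V_a\le2r.\tag{2}$$
Call an operator *homogeneous* if it maps each $V_a$ into a single summand.

**Lemma 2.** *Let $T=T^*$ be a nilpotent set of homogeneous operators. There are decompositions $V_a=\bigoplus_{j=-r}^rV_{a,j}$ such that $V_{a,j}\perp V_{b,l}$ unless $(b,l)=(-a,-j)$, and*
$$tV_{a,j}\subset\bigoplus_b\bigoplus_{l<j}V_{b,l}\qquad(t\in T).$$

*Proof.* We use induction on $r$. If $T\subset\{0\}$, put $V_{a,0}=V_a$.

Otherwise, apply a longest nonzero product to a suitable vector in one of the summands. This gives a nonzero vector $e$ in some $V_a$ that is killed by $T$ and lies in the image of an element of $T$. Since $T=T^*$, we have $TV\subset e^\perp$. In particular $e$ is isotropic, so $r\geq 1$.

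Choose an isotropic $e'\in V_{-a}$ with $\langle e,e'\rangle=1$. Isotropy is automatic if $a\neq0$, and is achieved by adding a multiple of $e$ if $a=0$. The space $V'=\{e,e'\}^\perp\cong e^\perp/eD$ is graded and has index at most $r-1$. The operators induced on it satisfy the hypotheses. Decompose $V'$ by induction, give $e$ second degree $-r$, and give $e'$ second degree $r$. ∎

## 3. Proof of Theorem C

By (2) and Lemma 1, words of length $2r$ control the nonzero weight spaces of any grading. The difficulty is $V_0$, whose dimension is unbounded. We deform a grading subject to generic nonlinear constraints, chosen so that very few cycles can pass through the weight $0$.

### Step 1. Reductions

We may assume $T$ is finite. The images of its elements are totally isotropic, so they lie in a common finite-dimensional nondegenerate subspace $V'$. Since $T=T^*$, the set $T$ kills $V'^\perp$. We may therefore assume $\dim V<\infty$. By Lemma 2 for the trivial grading, it suffices to prove that $T$ is nilpotent.

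We use induction on $r$. If $r=0$, then $T\subset\{0\}$. Let $r\ge1$, and suppose $U\ne0$ is a totally isotropic invariant subspace. Then $U^\perp$ is invariant. The set $T$ is nilpotent on $U$ and on $V/U^\perp$ by Lemma 1, and on $U^\perp/U$ by induction. Hence it is nilpotent. So we may assume:
$$\text{no nonzero totally isotropic subspace is $T$-invariant.}\tag{3}$$

Write $T=\{t_1,\dots,t_f\}$. We use $2f$ distinct *letters* $1,\dots,f,1^*,\dots,f^*$, with $t_{i^*}=t_i^*$ and $i^{**}=i$. Different letters may name the same operator.

### Step 2. Generic constraints

Let $I=[-2r,2r]$. We claim there are real polynomials $P_1,\dots,P_f$, with $|P_i|<1$ and $|P_i'|<1/r$ on $I$, that have the following property.

> **(G)** For every $\tau\in\mathbb R$ and every set $A=\{0,\pm a_1,\dots,\pm a_k\}$ with $0<a_1<\dots<a_k$ and $0\le k\le r$, at most $k+1$ triples $(i,a,b)\in\{1,\dots,f\}\times A^2$ satisfy $a+P_i(a)-b=\tau$.

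Let $\mathcal P$ be the space of $f$-tuples of polynomials of degree at most $2r$. Write $a_0=0$ and $a_{-\alpha}=-a_\alpha$. Fix $k$ and $k+2$ distinct index triples $(i,\alpha,\beta)$, and consider the corresponding equations
$$a_\alpha+P_i(a_\alpha)-a_\beta=\tau.$$
If two triples share $(i,\alpha)$, there is no solution. Otherwise, for fixed $(\tau,a_1,\dots,a_k)$, Lagrange interpolation shows that these are $k+2$ independent affine conditions on $\mathcal P$. The semialgebraic set of all solutions $(P,\tau,a_1,\dots,a_k)$ thus has dimension at most
$$\dim\mathcal P+(k+1)-(k+2)<\dim\mathcal P.$$
Its projection to $\mathcal P$ has measure zero. There are finitely many choices of indices, so (G) holds for almost every tuple. Choosing such a tuple near $0$ proves the claim.

For a parameter $\tau\in[-1,1]$, put
$$h_i(a,b)=a+P_i(a)-b-\tau,\qquad h_{i^*}(a,b)=h_i(-b,-a).$$
On $I^2$, each $h_x$ is strictly increasing in $a$ and strictly decreasing in $b$. Call a grading *$\tau$-admissible* if its weights lie in $I$ and, for every letter $x$,
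$$\pi_bt_x\pi_a\ne0\ \Longrightarrow\ h_x(a,b)\ge0.$$
By taking adjoints, it suffices to check this for unstarred letters. For an admissible grading,
$$\pi_bt_x\pi_a\ne0\ \Longrightarrow\ b<a+1-\tau.\tag{4}$$

The trivial grading is $(-1)$-admissible. If a $1$-admissible grading exists, then $T$ strictly lowers weights by (4), and so $T$ is nilpotent. It therefore suffices to show that the set of $\tau$ for which an admissible grading exists is closed and has no largest element less than $1$.

### Step 3. Closedness and a bound on the weights

Take $\tau_m$-admissible gradings with $\tau_m\to\tau$. By (2), each has at most $2r+1$ weights; list them in increasing order. After passing to a subsequence, the number of weights and the pattern of nonzero blocks of the $t_x$ are constant, and the weights converge. Assign the limiting weights to the decomposition in the first term, merging summands when their weights coincide. This is a $\tau$-admissible grading, which proves closedness.

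Next, the weights of any admissible grading lie in the *interior* of $I$. Indeed, suppose two consecutive weights $a<a'$ satisfy $a'-a\ge2$. By (4), $V_{\le a}$ is invariant, and hence so is its orthogonal $V_{<-a}$. Both are nonzero and one is totally isotropic, contradicting (3). So consecutive weights differ by less than $2$. There are at most $2r+1$ weights and they are symmetric, so all lie in $(-2r,2r)$.

### Step 4. The leading parts are nilpotent

Fix a $\tau$-admissible grading. Form a directed labelled graph on its weights, with an edge $a\xrightarrow{x}b$ whenever $h_x(a,b)=0$. Each vertex has at most one outgoing edge with a given label.

The *mirror* of an edge $e=(a\xrightarrow{x}b)$ is the edge $\bar e=(-b\xrightarrow{x^*}-a)$. No edge is its own mirror, because $x\neq x^*$. The operators
$$u_x=\sum_{a\xrightarrow{x}b}\pi_bt_x\pi_a$$
are homogeneous and satisfy $u_x^*=u_{x^*}$.

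**Claim.** *The set $\{u_x\}$ is nilpotent.*

Call a walk $a_0\xrightarrow{x_1}\cdots\xrightarrow{x_m}a_m$ *live* if
$$\pi_{a_m}t_{x_m}\pi_{a_{m-1}}\cdots\pi_{a_1}t_{x_1}\pi_{a_0}\ne0.\tag{5}$$
Subwalks of live walks are live. We must show that live walks have bounded length.

For an edge $a\xrightarrow{x}b$, monotonicity of $h_x$ gives $t_xV_{\le a}\subset V_{\le b}$ and $t_xV_{<a}\subset V_{<b}$. The operator in (5) therefore equals $\pi_{a_m}t_{x_m}\cdots t_{x_1}\pi_{a_0}$. In particular,
$$t_{x_m}\cdots t_{x_1}\ne0\quad\text{for every live walk.}\tag{6}$$

*Walks avoiding $0$.* Compress the $u_x$ to $\bigoplus_{a\ne0}V_a$, which has dimension at most $2r$. A product of these compressions is nonzero exactly when its word labels a live walk avoiding $0$. Applying (6) to powers of a word, the hypothesis shows that every product of at most $2r$ compressions is nilpotent. By Lemma 1, live walks avoiding $0$ have length less than $2r$.

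*Visits to $0$.* It remains to bound the number of visits of a live walk to $0$. Between its first and last visits, the walk stays in the strongly connected component $\mathcal C$ of $0$. We may assume that $\mathcal C$ contains an edge.

The component $\mathcal C$ is mirror-invariant, so it has $2k+1$ vertices for some $k\le r$. By (G), it has at most $k+1$ unstarred edges, and thus at most $2k+2$ edges. Every vertex has out-degree at least one in $\mathcal C$. Hence $0$ has out-degree one or two in $\mathcal C$.

The edges entering $0$ are the mirrors of the edges leaving it. Since $t_xt_x^*=0$,
$$\text{a live walk cannot enter $0$ by $\bar e$ and then leave by $e$.}\tag{7}$$
If $0$ has out-degree one, (7) shows that a live walk visits $0$ at most twice.

Suppose $0$ has out-degree two. All other vertices of $\mathcal C$ then have out-degree one, and by mirror symmetry they have in-degree one. So $\mathcal C$ consists of two simple cycles $\gamma,\gamma'$ meeting only at $0$. Neither is its own mirror, since otherwise the mirror would fix its middle edge or its nonzero middle vertex. Thus $\gamma'$ is the mirror of $\gamma$, and both have length $k+1\le 2r$.

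By (7), neither cycle can follow the other in a live walk. A live closed walk at $0$ is therefore $\gamma^q$ or $\gamma'^q$. The products labelling $\gamma$ and $\gamma'$ are nilpotent by hypothesis, so (6) gives $q<\dim V$. This proves the Claim.

### Step 5. Increasing $\tau$

Suppose $\tau<1$. Apply Lemma 2 to $\{u_x\}$, and give $V_{a,j}$ the new weight $a+\varepsilon j$. For small $\varepsilon>0$ this is a grading, and its weights lie in $I$ by Step 3.

Consider a nonzero block of $t_i$ from $V_{a,j}$ to $V_{b,l}$. If $h_i(a,b)>0$, then $h_i(a+\varepsilon j,b+\varepsilon l)>0$ for small $\varepsilon$. If $h_i(a,b)=0$, the block is also a block of $u_i$, so $l\le j-1$. Since $|j|\le r$ and $|P_i'|<1/r$,
$$h_i(a+\varepsilon j,b+\varepsilon l)=\varepsilon(j-l)+P_i(a+\varepsilon j)-P_i(a)>0.$$
All of the finitely many required inequalities are now strict. The new grading is therefore admissible for some parameter larger than $\tau$. This proves Theorem C. ∎

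## 4. Matrix inequalities

From now on $D\in\{\mathbb R,\mathbb C,\mathbb H\}$, and $D^m$ carries its standard norm. The forms occurring in type II belong to seven families:

- hermitian forms of signature $(r,q)$, $q\ge r$, over $\mathbb R$, $\mathbb C$ or $\mathbb H$;
- real symplectic, complex symplectic, complex symmetric and quaternionic skew-hermitian forms. In index $r$, these have dimension at most $2r+1$.

We choose coordinates in which the Gram matrix is unitary, and call the resulting spaces *standard*. Then $\|u\|=\max_{\|v\|=1}|\langle u,v\rangle|$, and so $\|s^*\|=\|s\|$.

Let $\Lambda(s)$ be the spectral radius of $s$ as a real operator. For a nonempty bounded set $S$ of operators, put
$$\|S\|=\sup_{s\in S}\|s\|,\qquad\Lambda_k(S)=\max_{1\le j\le k}\ \sup_{w\in S^j}\Lambda(w)^{1/j}.$$

**Proposition 3.**

(a) *For each $m$ there is $c$ such that every bounded $S\subset\mathrm{End}_D(D^m)$ satisfies*
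$$\inf_{g\in\mathrm{SL}_m(D)}\|gSg^{-1}\|\le c\,\Lambda_m(S).$$

(b) *For each $r\ge1$ there is $c$ with the following property. Let $V$ be a standard space of index $r$, with isometry group $\mathrm U(V)$. Let $S=S^{-1}$ be a bounded set of operators with $s^*s=\pm1$. Then*
$$\inf_{g\in\mathrm U(V)^\circ}\|gSg^{-1}\|\le c\,\Lambda_{2r}(S).$$

*Proof.* We follow the compactness argument of [BG, Lemma 4.2], using an ultraproduct so that the dimension may vary.

(b) Write $M(S)$ for the infimum. Suppose that $M(S_i)>i\Lambda_{2r}(S_i)$ for sets $S_i$ on spaces $V^{(i)}$. We may assume that all the spaces belong to one family, and that they are equal if this is one of the last four families. After conjugating, we may assume
$$\|S_i\|\le2M(S_i).\tag{8}$$
Since $\Lambda_{2r}(S_i)\ge1$, we have $\|S_i\|\to\infty$.

Let $V$ be the Hilbert space ultraproduct of the $V^{(i)}$ along a nonprincipal ultrafilter $\omega$. The limit form is nondegenerate because the spaces are standard. It has index at most $r$: in the first three families, $V$ contains a definite subspace of codimension $r$.

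Let $T$ be the set of operators $\pm\lim_\omega s_i/\|S_i\|$ with $s_i\in S_i$. From $s_i^*=\pm s_i^{-1}$ we get $T=T^*$ and $t^*t=0$ for $t\in T$. In particular, the elements of $T$ have finite rank.

We check that a product $w$ of at most $2r$ elements of $T$ is nilpotent. We have $w=\lim_\omega w_i$ with $\Lambda(w_i)\to0$. Complexify, and suppose that the finite rank operator $w$ has an eigenvalue $z\ne0$. Choose a closed disc $\Delta$ centred at $z$ that avoids $0$ and has no eigenvalue of $w$ on its boundary. For large $i$, the resolvent of $w_i$ is holomorphic near $\Delta$, and $\lim_\omega\|(z-w_i)^{-1}\|=\infty$. By the maximum principle, there are $z_i\in\partial\Delta$ and unit vectors $v_i$ with $\lim_\omega\|(z_i-w_i)v_i\|=0$. Then $\lim_\omega z_i\in\partial\Delta$ is an eigenvalue of $w$, a contradiction.

By Theorem C and Lemma 2, there is a grading $V=\bigoplus_{j=-r}^rV_j$ whose weights are strictly lowered by $T$. Put $Y=\sum_{j>0}j\pi_j$ and $Z=Y-Y^*=\sum_jj\pi_j$. For $t\in T$,
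$$e^{\theta Z}te^{-\theta Z}=\sum_{l<j}e^{\theta(l-j)}\pi_lt\pi_j.$$
Since $\|T\|\le1$, we can fix $\theta$ with $\|e^{\theta Z}Te^{-\theta Z}\|\le1/4$.

The operator $Y$ is a finite sum of operators $u\langle u',\cdot\rangle$. Representing the vectors $u,u'$ by bounded sequences, we obtain $Y=\lim_\omega Y_i$. Then $g_i=\exp\theta(Y_i-Y_i^*)$ belongs to $\mathrm U(V^{(i)})^\circ$, and
$$\lim_\omega\frac{\|g_iS_ig_i^{-1}\|}{\|S_i\|}\le\frac14.$$
This contradicts (8).

(a) Argue in the same way on the fixed space $D^m$. Products of at most $m$ elements of the limit set $T$ are nilpotent. By Lemma 1, $T$ is strictly triangular in some basis. A suitable $g\in\mathrm{SL}_m(D)$, diagonal in that basis, gives $\|gTg^{-1}\|\le1/4$. This again contradicts (8). ∎

## 5. Proof of Theorem B

Since $\mathbf G$ is connected, $G$ preserves each factor. We have $X=\prod X_{\mathfrak s}$ and $d=\max d_{\mathfrak s}$. Hence $L$ and $\lambda_k$ are the maxima of the corresponding quantities $L^{\mathfrak s}$ and $\lambda_k^{\mathfrak s}$ on the factors, and it suffices to treat one factor.

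Realize $\mathfrak s$ in $\mathrm{End}_D(V)$ so that its Cartan involution is minus the Hilbert space adjoint, with $V$ standard in type II. Let $H<\mathrm{GL}_D(V)$ be the connected group with Lie algebra $\mathfrak s$.

The group $G$ acts on $\mathfrak s$ through real points of the adjoint algebraic group of $\mathfrak s$. These real points form $\mathrm{PGL}_m(D)$ in type I, and are projective similitudes in type II [KMRT, §26]. In type III, the complex adjoint group acts projectively on $V$. So in each case the action is given by a homomorphism $G\to\mathrm{PGL}_D(V)$.

Lift $g\in G$ to an operator $\tilde g$ with $|\det_{\mathbb R}\tilde g|=1$. This lift is unique up to a central scalar of modulus one. In type II we can take $\tilde g^*\tilde g=\pm1$: the multiplier is real, except for complex bilinear forms, where it can be removed by a square root.

An element fixing the base point $o$ commutes with the Cartan involution, so it has a unitary lift by Schur's lemma. The Cartan decomposition now gives
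$$d_{\mathfrak s}(o,go)=\log\max(\|\tilde g\|,\|\tilde g^{-1}\|).\tag{9}$$
For a symmetric set $\tilde S$ of lifts of $S$, it follows that
$$L^{\mathfrak s}(S)=\log\inf_{h\in H}\|h\tilde Sh^{-1}\|,\qquad\lambda^{\mathfrak s}_k(S)=\log\Lambda_k(\tilde S).$$

In type I, $H=\mathrm{SL}_m(D)$. In type II, $H$ and $\mathrm U(V)^\circ$ agree modulo scalars. In both cases Proposition 3 gives
$$L^{\mathfrak s}(S)\le\lambda^{\mathfrak s}_{N(\mathfrak s)}(S)+\log c,$$
where $c$ depends only on $\operatorname{rk}\mathfrak s$.

In type III, let $m=\dim V\le248$. Then $X_{\mathfrak s}$ is a closed convex $G$-invariant subspace of the symmetric space of $\mathrm{SL}_m(\mathbb C)$. On the latter space, the metric $d_\infty$ defined by (9) and the suitably normalized Riemannian metric $d_2$ satisfy $d_\infty\le d_2\le\sqrt m\,d_\infty$. The Riemannian nearest point projection to $X_{\mathfrak s}$ is equivariant and $1$-Lipschitz for $d_2$, hence $\sqrt m$-Lipschitz for $d_\infty$. Proposition 3(a) gives
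$$L^{\mathfrak s}(S)\le\sqrt m\,\bigl(\lambda^{\mathfrak s}_m(S)+\log c\bigr),$$
and $\sqrt m<16$. For a given $r$, only finitely many constants $c$ occur. ∎

## 6. Proof of Theorem A

We use the following facts from [BIPP, §§4.3, 4.5, 5.1, 5.4]. Let $\mathbf A$ be the maximal split torus of symmetric matrices corresponding to $\mathfrak a$.

- The Cartan projection $\delta:X\times X\to\exp\mathfrak a$ and the Jordan projection $J:G\to\exp\mathfrak a$ are semialgebraic over $\mathbb K$.
- The field $\mathbb F$ has an element $b$ whose powers are cofinal. It defines an order-compatible logarithm $\log_b:\mathbb F_{>0}\to\mathbb R$ that vanishes on positive integers.
- There is a Weyl-equivariant homomorphism $\mathrm{Log}_b:\mathbf A(\mathbb F)^\circ\to\mathfrak a$ with $d\alpha(\mathrm{Log}_bs)=\log_b\alpha(s)$ for every restricted root $\alpha$.
- The space $\mathcal B$ is the metric quotient of $X_{\mathbb F}$ for $d(x,y)=\|\mathrm{Log}_b\delta_{\mathbb F}(x,y)\|$, and $\inf_xd(x,gx)=\|\mathrm{Log}_bJ_{\mathbb F}(g)\|$.

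The last quantity is homogeneous under taking powers of $g$, so it equals $\ell(g)$.

### Parts 1 and 2

Define $\nu(\exp v)=e^{\|v\|}$ for $v\in\mathfrak a$. The weights of the modules $V$ are rational combinations of restricted roots. Thus $\nu$ is a maximum of finitely many monomials, with rational exponents, in the roots. It is semialgebraic over $\mathbb K$, and $\log_b\nu_{\mathbb F}(s)=\|\mathrm{Log}_bs\|$. Over $\mathbb R$ we have $d=\log(\nu\circ\delta)$ and $\ell=\log(\nu\circ J)$.

Let $f=|F|$, and fix an integer $c>e^{C_r}$. Theorem B implies the following statement.

> For all $g_1,\dots,g_f\in G$, there exist $x\in X$ and a word $w$ in the $g_i^{\pm1}$, of some length $1\le k\le N$, such that
> $$\nu(\delta(x,g_ix))^k\le c^k\,\nu(J(w))^\kappa\qquad(1\le i\le f).$$

There are finitely many such words, so this is a first-order statement with coefficients in $\mathbb K$. By the Tarski–Seidenberg principle, it holds over $\mathbb F$. Apply it to $\rho(F)$ and take $\log_b$. Since $\log_bc=0$, we obtain $x\in\mathcal B$ with
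$$\max_{\gamma\in F}d(x,\rho(\gamma)x)\le\kappa\lambda_N(\rho(F)).$$
Together with $\lambda_N\le L$, this proves part 2.

In particular, $\Gamma$ fixes a point of $\mathcal B$ if and only if $\lambda_N(\rho(F))=0$. Part 1 now follows from the first equivalence in [BIPP, Theorem 1.2].

### Part 3

Let $\mathbb F$ be the real closure of $\mathbb K(b)$, with $b$ infinitely large. The map $\mathrm{Log}_b$ identifies the flat $\mathbf A(\mathbb F)^\circ o\subset\mathcal B$ isometrically with the set $\mathfrak a_{\mathbb Q}$ of vectors on which all roots are rational. The normalizer of $\mathbf A$ in $\mathbf G(\mathbb F)$ acts on this flat as $W\ltimes\mathfrak a_{\mathbb Q}$, where $W$ is the Weyl group.

Given $g_0,\dots,g_p\in W\ltimes\mathfrak a_{\mathbb Q}$, choose lifts to the normalizer. They define a representation $\rho$ of a free group; let $F$ consist of the free generators and their inverses. The normalizer has no nontrivial unipotent $\mathbb F$-points, since this holds over $\mathbb R$. Hence the Zariski closure of the image has trivial unipotent radical, and $\rho$ is reductive.

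Every word $w$ has a power $w^q$ that acts on the flat as translation by some vector $v$, and then $\ell(\rho(w))=\|v\|/q$. If this is positive for some $w$, then $\rho$ is not conjugate into $\mathbf G(\mathbb K)$. As $\mathbb K$ is the only proper real closed subfield of $\mathbb F$, the field $\mathbb F$ is then minimal, and $(\rho,\mathbb F)$ is a closed boundary point.

*Example 1.* Let $\mathfrak s$ be any factor, of rank $p$. Let $g_0,\dots,g_p$ be the reflections in the walls of an alcove of its affine Weyl group. Any $p$ of them have a common fixed point, while together they generate a group containing nonzero translations. So $\lambda_p(\rho(F))=0$ at a closed point. This proves the second assertion of part 3. It also proves the first when $N$ is attained by a factor of type I.

*Example 2.* Let $\mathfrak s$ be of type II and rank $p$. Its Cartan subspace is $\mathbb R^p$ with the sup norm. Write $e_{-j}=-e_j$ and $x_{-j}=-x_j$. The Weyl group permutes the $2p$ vectors $e_j$ transitively. Number the arrows of
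$$-1\to1\to2\to\cdots\to p\to-p$$
from $0$ to $p$. For the $i$-th arrow $j\to j'$, choose $\sigma_i\in W$ with $\sigma_ie_j=e_{j'}$, and put $g_i(x)=\sigma_i(x+e_j)$.

Each letter $g_i^{\pm1}$ permutes the $2p$ signed coordinates and adds to each an increment in $\{-1,0,1\}$. For $g_i$, the increment is $1$ only along $j\to j'$. For $g_i^{-1}$, it is $1$ only along $-j'\to-j$. These arrows form the single cycle
$$1\to2\to\cdots\to p\to-p\to\cdots\to-1\to1$$
of length $2p$. The letters $g_0^{\pm1}$ label only the arrow $-1\to1$, and no other letter labels that arrow.

Let $w$ be a word of length $m$, and let $w^q$ be translation by $v$. Each $v_j$ is a sum of $mq$ increments along a closed walk. Thus $\ell(\rho(w))\le m$, with equality exactly when one of these walks has all increments equal to $1$, and so runs around the cycle. In that case the letters $g_0^{\pm1}$ make up exactly the fraction $1/(2p)$ of the letters of $w$, so $2p$ divides $m$. Going once around the cycle gives equality with $m=2p$. Hence
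$$\lambda_{2p-1}(\rho(F))<1=\lambda_{2p}(\rho(F))\le L(\rho(F)).$$
This proves the first assertion of part 3 when $N$ is attained by a factor of type II. ∎

## 7. What remains open

The length $N$ is optimal in formula (1) for every classical group. For the closed point criterion alone, it is optimal for $\mathrm{SL}_m(D)$. For the other simple classical groups we have shown only that the optimal length lies between $r+1$ and $2r$. We do not claim that the lengths or the factor $16$ are optimal for exceptional groups.
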